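\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{claimx}{Claim}
\newcommand{\NP}{$\mathbb{NP}$}
\newcommand{\sT}{\textsc{t}}
\newcommand{\sR}{\textsc{r}}
\newcommand{\sB}{\textsc{b}}
\newcommand{\sL}{\textsc{l}}
\newcommand{\poly}{\mathrm{poly}}
\title{A Complexity Dichotomy for NodeTrix Planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Da Lozzo, Di Battista, Frati, and Patrignani proved that NodeTrix planarity is \NP-complete when at most three clusters have more than one vertex. We prove that it is \NP-complete when only one cluster has more than one vertex, and also when there are only two clusters in total. Both bounds are optimal. Together with a new fixed-parameter algorithm and the known hardness for clusters of size two, this determines the complexity of the problem under every hereditary restriction on the number and sizes of the clusters. We also settle the case left open by the same authors in the monotone model: testing local planarity with fixed row-column order is \NP-complete.
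\end{abstract}

\section{Introduction and Overview}

The NodeTrix model of Henry, Fekete, and McGuffin~\cite{hfm} shows each community of a network as an adjacency matrix and draws the remaining edges as curves between the matrices.

Its input is a \emph{flat clustered graph} $G=(V,E,\mathcal C)$, where $(V,E)$ is a simple graph and $\mathcal C=\{V_1,\dots,V_k\}$ partitions $V$ into \emph{clusters}. A cluster with one vertex is \emph{trivial}. In a \emph{NodeTrix (NT) representation} the clusters are symmetric adjacency matrices occupying disjoint axis-parallel squares. An edge between different clusters is a curve that ends, on the boundary of each of the two matrices, at the row or column of its end-vertex. The representation is \emph{planar} if the curves meet each other and the matrices only at their end-points. {\sc NT Planarity} asks whether $G$ has a planar NT representation. Both the order of the rows and the sides used by the edges may be chosen freely.

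Da Lozzo, Di Battista, Frati, and Patrignani~\cite{ddfp} proved that {\sc NT Planarity} is \NP-complete with at most three non-trivial clusters; their instances have an unbounded number of trivial clusters. They obtained hardness with two clusters only when the sides are prescribed, and with one non-trivial cluster only when the order is prescribed. Later work bounded the size of the clusters. Di Giacomo et al.~\cite{dlprt} proved hardness for clusters of size at most five, and Besa, Da Lozzo, and Goodrich~\cite{bdg} for clusters of size at most two. Algorithms are known under treewidth restrictions on the graph obtained by contracting the clusters~\cite{bdg,dlprt,lrt}. To our knowledge, the bound of three has not been improved, and no hardness result was known for a constant number of clusters.

In Section~\ref{se:general} we prove that {\sc NT Planarity} is \NP-complete with \emph{one} non-trivial cluster, and with \emph{two} clusters in total. Neither number can be lowered: without non-trivial clusters the problem is ordinary planarity, and every instance with one cluster is positive. We then show that these two cases and the one in~\cite{bdg} are the only sources of hardness. Every hereditary restriction on the cluster sizes that excludes all three makes the problem solvable in quadratic time (Theorem~\ref{th:main}). Table~\ref{tab:results} shows some consequences.

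\begin{table}[tb]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
\bf Non-trivial & \bf Cluster size at most & \bf Constant number of & \bf No further\\
\bf clusters & \bf a constant $s\ge2$ & \bf trivial clusters & \bf restriction\\
\hline
one & $\mathbb P$ [Th.~\ref{th:fpt}] & $\mathbb P$ [Th.~\ref{th:fpt}] & $\mathbb{NPC}$ [Th.~\ref{th:one}]\\
\hline
a constant $\ge 2$ & $\mathbb P$ [Th.~\ref{th:fpt}] & $\mathbb{NPC}$ [Th.~\ref{th:two}] & $\mathbb{NPC}$ [Th.~\ref{th:two}]$^\dag$\\
\hline
unbounded & $\mathbb{NPC}$~\cite{bdg} & $\mathbb{NPC}$~\cite{bdg} & $\mathbb{NPC}$~\cite{ddfp}\\
\hline
\end{tabular}
\medskip
\caption{The complexity of {\sc NT Planarity}. The entry $\dag$ was known for three or more non-trivial clusters~\cite{ddfp}.}
\label{tab:results}
\end{table}

Section~\ref{se:monotone} concerns the monotone model of~\cite{ddfp}, in which the positions of the matrices are given and only crossings between edges incident to a common matrix are forbidden. For fixed order and free sides, \cite{ddfp} gives an $|E|^{O(k^2)}$-time algorithm and leaves the complexity open. We prove that this problem is \NP-complete. Section~\ref{se:conclusions} lists open problems.

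We close this section with notation. Edges inside a cluster play no role, so we assume that there are none. Let $n=|V|$ and $|G|=|V|+|E|$. The row-column order of $V_i$ is denoted by $\sigma_i$. Each vertex has four \emph{ports}, one on each of the sides $\sT,\sR,\sB,\sL$ (top, right, bottom, left) of its matrix, and its edges end at these points. In clockwise direction, the ports follow $\sigma_i$ on $\sT$ and $\sR$, and the reverse of $\sigma_i$ on $\sB$ and $\sL$.

Accordingly, a cyclic order of the edges incident to $V_i$ is \emph{admissible} for $\sigma_i$ if it can be cut into four possibly empty intervals $\sT,\sR,\sB,\sL$, in this order, such that the end-vertices in $V_i$ are non-decreasing along $\sT$ and along $\sR$, and non-increasing along $\sB$ and along $\sL$. We call these intervals \emph{sides} and the at most four cuts \emph{corners}. An interval \emph{contains} a corner if the corner separates two consecutive edges of it. The edges of one side that end at a given vertex form an interval, which we identify with the corresponding port. The reverse of an admissible order is admissible. Contracting the matrices to points, or expanding points into small matrices, gives the following; see the proof of~\cite[Theorem~4]{ddfp}.

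\begin{property}\label{pr:rotation}
$G$ has a planar NT representation with orders $\sigma_1,\dots,\sigma_k$ if and only if the multigraph obtained by contracting the clusters has a planar embedding in which the rotation at each $V_i$ is admissible for $\sigma_i$.
\end{property}

We also use that {\sc NT Planarity} is in \NP, and that it can be solved in linear time once all orders and sides are fixed~\cite[Lemma~3 and Theorem~4]{ddfp}.

\section{Testing NodeTrix Planarity}\label{se:general}

The \emph{profile} of $G$ is the sequence $n_1\ge\dots\ge n_k$ of its cluster sizes. A family of profiles is \emph{hereditary} if it is closed under decreasing an entry by one (and then sorting and dropping zeros), that is, under deleting a vertex. Our main result is the following.

\begin{theorem}\label{th:main}
Let $\mathcal P$ be a hereditary family of profiles. {\sc NT Planarity}, restricted to instances with profile in $\mathcal P$, is \NP-hard if one of the following holds:
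\begin{enumerate}
\item[(a)] $\mathcal P$ contains $(t,1,\dots,1)$, with $t$ ones, for every $t$;
\item[(b)] $\mathcal P$ contains $(t,t)$ for every $t$;
\item[(c)] $\mathcal P$ contains $(2,\dots,2)$, with $t$ twos, for every $t$.
\end{enumerate}
Otherwise, it can be solved in $O(|G|^2)$ time.
\end{theorem}

We treat (a), (b), and the algorithm in turn, and prove Theorem~\ref{th:main} at the end of the section. Both reductions block sides of a matrix with \emph{fillers}, which are vertices adjacent to a whole set of rows. This device, like the use of sides as pages of a book, comes from~\cite{ddfp}. There the fillers are held in place by a rigid frame of trivial clusters. We instead take many copies of the input and show by counting that the fillers behave as intended in one of them.

\begin{theorem}\label{th:one}
{\sc NT Planarity} is \NP-complete for instances with exactly one non-trivial cluster.
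\end{theorem}

\begin{proof}
We reduce from {\sc 2-Page Book Embedding}, which is \NP-complete~\cite{clr,wig}. Given a graph $H=(U,F)$, it asks for an order of $U$ and a partition of $F$ into two pages such that no two edges of a page have alternating end-vertices.

For $c=1,\dots,13$, let $W_c$ consist of a copy $U_c$ of $U$ and two vertices $s_c,t_c$. The non-trivial cluster is $W=W_1\cup\dots\cup W_{13}$. The trivial clusters are a vertex $z$, fillers $f_c^1,\dots,f_c^4$, and vertices $w_{c,e}$ for $e\in F$. For each $c$ we join:
\begin{itemize}
\item $z$ to $f_c^1,\dots,f_c^4$;
\item $f_c^1$ and $f_c^2$ to every vertex of $W_c$;
\item $f_c^3$ and $f_c^4$ to $s_c$ and $t_c$; and
\item $w_{c,e}$ to the copies in $U_c$ of the end-vertices of $e$.
\end{itemize}

($\Longrightarrow$) Order $W$ as $W_1,\dots,W_{13}$, listing each $W_c$ as $s_c,t_c$ followed by $U_c$ in the order of the book embedding. Attach $f_c^1,f_c^2,f_c^3,f_c^4$ to $\sT,\sB,\sR,\sL$, respectively. Draw the two pages of the $c$-th copy, with each edge $e$ subdivided by $w_{c,e}$, next to the rows of $U_c$ on $\sR$ and on $\sL$. On each side these pieces occupy disjoint segments. Hence there is no crossing and all the fillers are on the outer face, where we place $z$.

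($\Longleftarrow$) Take an embedding as in Property~\ref{pr:rotation}. Let $\sigma$ be the order of $W$ and let $\rho$ be the rotation at $W$. We use the following fact.
\begin{itemize}
\item[($*$)] If two disjoint sets of trivial clusters each induce a connected graph, then two edges from the first set to $W$ do not alternate in $\rho$ with two edges from the second set to $W$.
\end{itemize}
Indeed, otherwise two cycles would cross at $W$ and meet nowhere else.

Let $Z$ consist of $z$ and all the fillers. For each filler $f$, apply ($*$) to $\{f\}$ and $Z\setminus\{f\}$. It shows that the edges from $f$ to $W$ are consecutive among the edges from $Z$ to $W$. So the fillers span pairwise disjoint intervals of $\rho$, at most four of which contain a corner. Hence, for at least nine indices $c$, each of $f_c^1,\dots,f_c^4$ uses a single side. These four sides are distinct: two disjoint intervals of one side have at most one end-vertex in common, whereas all four fillers are adjacent to both $s_c$ and $t_c$.

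Among the nine indices there are three, $a,b,c$, for which $f_a^1,f_b^1,f_c^1$ use the same side. Their intervals are disjoint, so we may assume that $W_a$ precedes $W_b$ and $W_b$ precedes $W_c$ in $\sigma$. Every side contains an edge from $Z$ to $s_a$ and an edge from $Z$ to $s_c$, and all the edges of that side ending in $W_b$ lie between these two. By ($*$), for each $e\in F$ the two edges of $w_{b,e}$ are therefore on the same side. Assign $e$ to that side, and order $U$ as $\sigma$ orders $U_b$.

Suppose that $e$ is assigned to the side of $f_b^1$ or of $f_b^2$. Then its end-vertices are consecutive in $U$. Otherwise, an edge of that filler would lie between the two edges of $w_{b,e}$, while the edge from $Z$ to $s_a$ on that side does not, contradicting ($*$). So $e$ alternates with no edge and can be put in either page. By ($*$) again, no two edges assigned to the same side alternate. Thus the remaining two sides give a 2-page book embedding of $H$.\qed
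\end{proof}

With only two clusters, the fillers are themselves rows of a matrix and have four ports each. The next reduction uses up three of these ports.

\begin{theorem}\label{th:two}
{\sc NT Planarity} is \NP-complete for instances with two clusters.
\end{theorem}

\begin{proof}
A \emph{$(2,2)$-track layout} of a bipartite graph $H=(X,Y,F)$ consists of orders of $X$ and $Y$ and a 2-coloring of $F$ with no two edges $(x,y)$, $(x',y')$ of the same color such that $x<x'$ and $y>y'$. Deciding whether one exists is \NP-complete, as proved by Angelini et al.~\cite{addfp}. We may assume $F\neq\emptyset$.

For $c=1,\dots,109$, let $H_c$ be the disjoint union of three copies of $H$, with vertex classes $X_c$ and $Y_c$. Cluster $V_1$ consists of all the sets $X_c$ and three \emph{hubs} $h_1,h_2,h_3$. Cluster $V_2$ consists of all the sets $Y_c$ and two fillers $f_c,g_c$ for each $c$. The edges are:
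\begin{itemize}
\item the edges of the graphs $H_c$;
\item the edges from $f_c$ and from $g_c$ to every vertex of $X_c$; and
\item the edges from every hub to every filler.
\end{itemize}
Contracting the clusters leaves parallel edges between two vertices. Such a multigraph is embedded in the plane exactly when the two rotations are reverse to each other. By Property~\ref{pr:rotation}, the instance is positive if and only if there are orders $\sigma_1,\sigma_2$ and a cyclic order $\rho$ of $E$ that is admissible for both.

($\Longrightarrow$) Concatenating the layouts of all the copies of $H$ gives a $(2,2)$-track layout of $\bigcup_c H_c$, with color classes $E_1$ and $E_2$. Extend its two orders to
\[
\sigma_1=X_1,\dots,X_{109},h_1,h_2,h_3,\qquad
\sigma_2=Y_1,\dots,Y_{109},f_1,\dots,f_{109},g_1,\dots,g_{109}.
\]
Let $\rho$ be the concatenation of the following eight sets. Each of the first four is sorted so that the end-vertices are non-decreasing in both clusters, and each of the last four so that they are non-increasing in both.
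\begin{center}
\begin{tabular}{|c|l|c|c|}
\hline
 & edges & side for $V_1$ & side for $V_2$\\
\hline
1 & $E_1$ & \sT & \sT\\
2 & from $h_1$ to all the fillers & \sT & \sT\\
3 & $E_2$ & \sR & \sR\\
4 & from $h_2$ to all the fillers & \sR & \sR\\
5 & from $g_c$ to $X_c$, for all $c$ & \sB & \sB\\
6 & from $h_3$ to $f_c$, for all $c$ & \sL & \sB\\
7 & from $h_3$ to $g_c$, for all $c$ & \sL & \sL\\
8 & from $f_c$ to $X_c$, for all $c$ & \sL & \sL\\
\hline
\end{tabular}
\end{center}
The last two columns show that $\rho$ is admissible for $\sigma_1$ and for $\sigma_2$.

($\Longleftarrow$) Fix $\sigma_1,\sigma_2,\rho$, and the sides of $\rho$ for both clusters. Call $c$ \emph{regular} if the edges from $f_c$ to $X_c$ form an interval of $\rho$ inside one side of $V_1$, and the same holds for $g_c$.

\begin{claimx}\label{cl:regular}
At least $81$ indices are regular.
\end{claimx}

Mark the first and the last edge of each port of each hub. At most $24$ edges are marked. Let $f$ be a filler with no marked edge. In $\rho$, both neighbors of $(h_i,f)$ are incident to $h_i$, and hence not to $f$. So each of the three edges $(h_i,f)$ is alone in its port of $f$. All the other edges of $f$ lie in the fourth port, so they form an interval of $\rho$. These intervals are disjoint for distinct fillers, and at most four of them contain a corner of $V_1$. Thus at most $28$ indices are not regular, which proves Claim~\ref{cl:regular}.

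\begin{claimx}\label{cl:twosides}
If $c$ is regular, then $H_c$ contains a copy $H'_c$ of $H$ whose edges use at most two sides of $V_1$.
\end{claimx}

The interval of $f_c$ lists $X_c$ monotonically. So if $x\in X_c$ is neither first nor last among the vertices of $X_c$, then $(x,f_c)$ is alone in its port of $x$. The same holds for $(x,g_c)$. Such a vertex $x$ exists, so $f_c$ and $g_c$ use different sides of $V_1$. One of the three copies of $H$ contains neither the first nor the last vertex of $X_c$, and its edges avoid these two sides. This proves Claim~\ref{cl:twosides}.

Choose $21$ regular indices for which $f_c$ uses the same side of $V_1$. For any two of them, one of the sets $X_c$ entirely precedes the other in $\sigma_1$. Therefore, on each side of $V_1$, the edges of the graphs $H'_c$ span pairwise disjoint intervals. Discard the at most four indices for which one of these intervals contains a corner of $V_2$. At least $17$ indices remain.

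The corners of the two clusters cut $\rho$ into at most eight intervals, which we call \emph{bundles}. A bundle is \emph{parallel} if the two sides containing it are both non-decreasing or both non-increasing, and \emph{antiparallel} otherwise. For each remaining $c$, the edges of $H'_c$ lie in at most two bundles.

\begin{claimx}\label{cl:mixed}
For some remaining $c$, no vertex of $Y_c$ is incident both to an edge of $H'_c$ in a parallel bundle and to an edge of $H'_c$ in an antiparallel bundle.
\end{claimx}

Suppose that each remaining $c$ has such a vertex $y_c$. There are at most $4\cdot4=16$ pairs formed by a parallel and an antiparallel bundle, so two indices $c\ne d$ use the same pair. Say that $X_c$ precedes $X_d$. The parallel bundle gives $y_c\le y_d$ in $\sigma_2$, and the antiparallel bundle gives $y_c\ge y_d$. This is impossible as $y_c\ne y_d$, which proves Claim~\ref{cl:mixed}.

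Take $c$ as in Claim~\ref{cl:mixed}. Order the vertices of $H'_c$ in $X_c$ by $\sigma_1$. Among its vertices in $Y_c$, first list those that have an edge of $H'_c$ in a parallel bundle, according to $\sigma_2$, and then list the others, according to the reverse of $\sigma_2$. Color each edge by its bundle. This is a $(2,2)$-track layout of $H$.\qed
\end{proof}

We now turn to the algorithm.

\begin{theorem}\label{th:fpt}
{\sc NT Planarity} can be solved in $2^{\poly(\kappa)}\cdot|G|^2$ time, where $\kappa=\min\{n-n_1,\;n-k\}$.
\end{theorem}

At most $2(n-k)$ vertices lie in non-trivial clusters, so the theorem follows from the next two lemmata.

\begin{lemma}\label{le:kernel}
If $d$ vertices lie outside the cluster $V_1$, then {\sc NT Planarity} can be solved in $2^{\poly(d)}\cdot|G|^2$ time.
\end{lemma}

\begin{proof}
Assume $d\ge1$. Call a port \emph{shared} if at least two edges end at it. We first show that in a planar NT representation the number $q$ of shared ports of $V_1$ is less than $8d$. Join all of them to a new point inside the matrix of $V_1$. We obtain a simple plane bipartite graph. One of its classes consists of the $q$ shared ports, each of degree at least three. The other consists of the new point and the $4d$ ports of the vertices outside $V_1$. Euler's formula gives $3q\le 2(q+4d+1)-4$, and so $q<8d$.

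A vertex of degree at least five has a shared port, so we reject if $V_1$ contains $8d$ or more such vertices. The other vertices of $V_1$ have at most $(d+1)^4$ distinct neighborhoods.

While more than $8d$ of them have the same neighborhood, delete one of them, say $v'$. This does not change the answer. Deleting a vertex clearly preserves NT planarity. Conversely, in a planar NT representation of $G-v'$, some vertex $v\in V_1$ with the same neighborhood as $v'$ has no shared port. Insert $v'$ right after $v$ in $\sigma_1$, and route each edge $(v',w)$ alongside $(v,w)$, to the same port of $w$. No crossing arises, since $(v,w)$ is alone in its port of $v$.

The reduced instance has $O(d^5)$ vertices. We solve it by trying all orders and side assignments.\qed
\end{proof}

For the second lemma we use a theorem of Colin de Verdi\`ere and Magnard~\cite[Theorem~1.1]{cm}: one can decide in $2^{\poly(c)}\cdot|G|^2$ time whether a graph $G$ embeds topologically into a given simplicial complex of dimension at most two with $c$ simplices. Encoding a drawing problem by a suitable complex also follows their work.

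\begin{lemma}\label{le:complex}
If $r$ vertices lie in non-trivial clusters, then {\sc NT Planarity} can be solved in $2^{\poly(r)}\cdot|G|^2$ time.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_r$ be these vertices. We try each of the at most $r!$ choices of orders. Place the matrices of the non-trivial clusters anywhere in the plane, add a point at infinity, and remove the interiors of the matrices. Call the resulting surface $\Sigma$. Let $C_0$ be obtained from $\Sigma$ by identifying the four ports of each $v_i$ into one point $p_i$.

Let $K^i$ and $L^i$ be two copies of the complete graph on $r+4+i$ vertices. Obtain $C$ from $C_0$ by gluing one vertex of $K^i$ to $p_i$, for each $i$. Obtain $G^+$ from $(V,E)$ by gluing one vertex of $L^i$ to $v_i$, for each $i$. A triangulation of $C$ with $\poly(r)$ simplices can be built in $\poly(r)$ time. It suffices to show that $G$ has a planar NT representation with the chosen orders if and only if $G^+$ embeds into $C$.

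($\Longrightarrow$) Shrink the trivial clusters to points, and move the other matrices to their places in $\Sigma$ by a homeomorphism. This embeds $(V,E)$ into $C_0$ with $v_i$ at $p_i$. Map $L^i$ onto $K^i$.

($\Longleftarrow$) No point disconnects $L^i$, so its image lies in $C_0$ or in a single $K^j$. Suppose that it lies in $C_0$. By deleting at most one vertex of $L^i$ for each $p_j$, we get a $K_5$ whose image avoids $p_1,\dots,p_r$. This $K_5$ is embedded in the sphere, a contradiction.

So $L^i$ is mapped into some $K^j$. Its vertices have degree at least three and must be mapped to vertices. Hence $j\ge i$, and the map is onto if $j=i$. The graphs $L^i$ are pairwise disjoint, so induction on $i=r,r-1,\dots,1$ shows that each $L^i$ is mapped onto $K^i$. Consequently, if $v_i$ is incident to an edge of $E$, then it is mapped to $p_i$, the only point at which an edge can leave $K^i$. The trivial clusters and the interiors of the edges of $E$ are mapped into $C_0\setminus\{p_1,\dots,p_r\}$, which is $\Sigma$ without the ports.

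A small neighborhood of $p_i$ in $C_0$, with $p_i$ removed, has one component for each port of $v_i$. So each edge incident to $v_i$ ends at one of these ports, and we have a crossing-free drawing in $\Sigma$. Push it off the boundary of $\Sigma$, except at the ports, and off the point at infinity. Replacing the trivial clusters by small squares yields a planar NT representation.\qed
\end{proof}

\noindent\emph{Proof of Theorem~\ref{th:main}.}
Since $\mathcal P$ is hereditary, hardness follows in case (a) from Theorem~\ref{th:one} and in case (b) from Theorem~\ref{th:two}. In case (c) it follows from~\cite[Theorem~2]{bdg}, which states that {\sc NT Planarity} is \NP-complete for clusters of size at most two.

If none of the cases holds, then there is a $t$ for which none of the three listed profiles is in $\mathcal P$. Hence every profile in $\mathcal P$ has fewer than $t$ entries greater than one, has all entries except possibly the first less than $t$, and satisfies $n_1<t$ or $k\le t$. If $n_1<t$, then $n-k<t^2$. If $k\le t$, then $n-n_1<t^2$. In both cases Theorem~\ref{th:fpt} applies with $\kappa<t^2$.\qed

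\section{Monotone NodeTrix Representations}\label{se:monotone}

We recall the model of~\cite{ddfp}. The input prescribes the square of every matrix. The \emph{pipe} of two adjacent clusters is the convex hull of their squares, and it must avoid all the other squares. Each edge must be an $xy$-monotone curve inside its pipe that meets the matrices only at its end-points. The representation is \emph{locally planar} if no two edges incident to a common matrix cross. {\sc Monotone NT Local Planarity} ({\sc MNTLP}) {\sc with Fixed Order} asks for such a representation when the orders are also prescribed, so that only the sides and the routes are free.

\begin{theorem}\label{th:monotone}
{\sc MNTLP with Fixed Order} is \NP-complete, even if each cluster has at most six vertices and the edges form a matching.
\end{theorem}

The problem is in \NP, since it is polynomial-time solvable once the sides are fixed~\cite[Theorem~7]{ddfp}. We prepare the hardness proof with a description of the crossings and with two lemmata.

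A square is \emph{north-east} (NE) of another if it lies strictly to its right and strictly above it; NW, SE, and SW are defined analogously. In our instances, any two adjacent matrices are in one of these relations, and each matrix has at most one neighbor in each direction. An edge heading NE must leave through $\sT$ or $\sR$, and similarly for the other directions. Every such choice of sides at the two ends is realized by a straight-line segment.

\begin{property}\label{pr:cross}
Fix the sides of two edges that have no common end-vertex and are incident to a common matrix. They must cross in the following two cases. In all other cases their straight-line drawings do not cross.
\begin{enumerate}
\item[(i)] They share a pipe and appear in different orders on its two matrices, where both orders are read starting from the same border of the pipe.
\item[(ii)] They lie in different pipes and attach to the same side of the common matrix. Moreover, on a horizontal side, the edge heading west attaches to the right of the other one; on a vertical side, the edge heading north attaches below the other one.
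\end{enumerate}
\end{property}

\begin{proof}
The part of a pipe outside its two matrices is a disc. Two curves in it cross if their end-points alternate, and two segments in it cross only in that case. This settles edges in the same pipe.

Edges heading in opposite directions cannot meet, by monotonicity. For the other cases, consider by symmetry edges heading NW and NE. If the first starts to the left of the second, a vertical line separates them. Otherwise both start on $\sT$ and both traverse the vertical strip between their ports. Each is below the other at its own port, so they cross.\qed
\end{proof}

\paragraph{Gadgets.}
A \emph{gadget} consists of a matrix $M^-$, a matrix $M^+$ lying NE of it, and two \emph{core edges} $e,f$ between them. The end-vertices of $e$ and $f$ are also denoted by $e$ and $f$. A core edge $g$ has a \emph{bit} at each matrix. At $M^-$ its bit is $x_g=0$ if it uses $\sT$ and $x_g=1$ if it uses $\sR$. At $M^+$ its bit is $y_g=0$ if it uses $\sL$ and $y_g=1$ if it uses $\sB$. Read from the upper-left border of the pipe, the core edges appear on each matrix sorted first by bit and then by row. They are crossing-free exactly when the same edge comes first on both matrices.

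A gadget also has \emph{slots}, each consisting of two consecutive vertices of one matrix. The edges of an \emph{$N$-slot} head NW and those of an \emph{$S$-slot} head SE. We write $N^-,S^-$ for slots of $M^-$ and $N^+,S^+$ for slots of $M^+$. Of the two sides available to a slot, exactly one is also available to the core edges. We call it the \emph{inner side}; it is $\sT,\sR,\sL,\sB$ for $N^-,S^-,N^+,S^+$, respectively. By Property~\ref{pr:cross}(ii), an edge of a slot that uses the inner side imposes exactly the following condition at its matrix:
\begin{itemize}
\item for an $N$-slot, every core edge that precedes the slot has bit $1$;
\item for an $S$-slot, every core edge that follows the slot has bit $0$.
\end{itemize}
An edge that uses the other side imposes no condition. Edges of the $N$-slot and of the $S$-slot of one matrix never cross.

The \emph{leader} of an $S$-slot is its first vertex, and the leader of an $N$-slot is its second vertex. A slot is \emph{active} if the edge at its leader uses the inner side. We use the four gadgets in Table~\ref{tab:gadgets}.

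\begin{table}[tb]
\centering
\begin{tabular}{|l|l|l|l|c|}
\hline
\bf Gadget & \bf Order of $M^-$ & \bf Order of $M^+$ & \bf Active slots & $(x_ex_f,\;y_ey_f)$\\
\hline
clause & $e,N^-,S^-,f$ & $e,f,N^+$ & $\{S^-,N^+\}$ & $(00,11)$\\
 & & & $\{N^-,N^+\}$ & $(11,11)$\\
 & & & $\{N^-,S^-\}$ & $(10,10)$\\
\hline
variable & $e,S^-,f,N^-$ & $f,e,N^+$ & $\{N^-\}$ & $(11,01)$\\
 & & & $\{S^-,N^+\}$ & $(10,11)$\\
\hline
$N$-turn & $e,f,N^-$ & $f,e,N^+$ & $\{N^-\}$ & $(11,01)$\\
 & & & $\{N^+\}$ & $(10,11)$\\
\hline
$S$-turn & $S^-,e,f$ & $S^+,f,e$ & $\{S^-\}$ & $(00,01)$\\
 & & & $\{S^+\}$ & $(10,00)$\\
\hline
\end{tabular}
\medskip
\caption{The gadgets, their maximal sets of active slots, and bits realizing each set.}
\label{tab:gadgets}
\end{table}

\begin{lemma}\label{le:gadgets}
In a locally planar representation, the active slots of a gadget form a subset of one of the sets listed in Table~\ref{tab:gadgets}. Conversely, suppose that they form such a subset and that the two edges of each slot use the same side. Then the core edges can be drawn as segments that cross neither each other nor an edge of a slot at their common matrix.
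\end{lemma}

\begin{proof}
If all three slots of a clause gadget are active, then the bits are $(10,11)$. So $f$ comes first on $M^-$ and $e$ comes first on $M^+$, and the core edges cross.

In a variable gadget or an $N$-turn, an active $N^-$ forces $x_e=x_f=1$, so that $e$ comes first on $M^-$. This excludes an active $N^+$, which forces $y_e=y_f=1$ and makes $f$ first on $M^+$. In a variable gadget it also excludes an active $S^-$, which forces $x_f=0$.

If both slots of an $S$-turn are active, then the bits are $(00,00)$. So $e$ comes first on $M^-$ and $f$ comes first on $M^+$.

For the converse, the bits in each line of the table satisfy the conditions imposed by the listed slots, and they make the same core edge first on both matrices.\qed
\end{proof}

\paragraph{Wires.}
A \emph{wire} consists of two edges that match an $S$-slot with an $N$-slot of a matrix lying to its SE. If one of the two slots belongs to a matrix $M^-$ and the other to a matrix $M^+$, we match the two leaders with each other. Otherwise, we match each leader with the non-leader of the other slot.

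\begin{lemma}\label{le:wire}
If the edges of a wire do not cross, then exactly one of its slots is active. Either slot can be made the active one by a crossing-free straight-line drawing in which the two edges of each slot use the same side.
\end{lemma}

\begin{proof}
Read the orders from the upper-right border of the pipe. At the $S$-slot we meet $\sR$ by increasing rows and then $\sB$ by decreasing columns. So the edge at the leader comes first if and only if it uses $\sR$. At the $N$-slot we meet $\sT$ by decreasing columns and then $\sL$ by increasing rows. So the edge at the leader comes first if and only if it uses $\sT$. The sides used at the non-leaders are irrelevant.

By Property~\ref{pr:cross}(i), if the leaders are matched with each other, then the crossing-free pairs of sides at the leaders are $(\sR,\sT)$ and $(\sB,\sL)$. In this case the pair of inner sides is $(\sR,\sL)$ or $(\sB,\sT)$. If the leaders are not matched with each other, then the crossing-free pairs are $(\sR,\sL)$ and $(\sB,\sT)$, and the pair of inner sides is $(\sR,\sT)$ or $(\sB,\sL)$. In both cases, one crossing-free pair activates only the $S$-slot and the other activates only the $N$-slot.\qed
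\end{proof}

\noindent\emph{Proof of Theorem~\ref{th:monotone}.}
Satisfiability is \NP-complete for formulae with two or three literals per clause and at most three occurrences of each variable~\cite{tovey}. After eliminating pure literals and renaming, we may assume that each variable occurs once negatively and once or twice positively.

Take a variable gadget for each variable. Assign its slot $N^-$ to the negative occurrence and its other slots to the positive occurrences. An unused slot has no edges and counts as inactive. Take a clause gadget for each clause with three literals and an $N$-turn for each clause with two literals, and assign one slot to each literal. All these gadgets form layer $1$. Layer $0$ will lie NW of layer $1$, and layer $2$ will lie SE of both.

For each occurrence, we connect its two slots by a \emph{link} as follows.
\begin{itemize}
\item If both are $N$-slots, wire them to the two slots of a new $S$-turn in layer $0$.
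\item If both are $S$-slots, wire them to the two slots of a new $N$-turn in layer $2$.
\item Otherwise, wire the $N$-slot to a new $S$-turn in layer $0$, wire the $S$-slot to a new $N$-turn in layer $2$, and wire the remaining slots of the two turns to each other.
\end{itemize}
By Lemmata~\ref{le:gadgets} and~\ref{le:wire}, if one end of a link is inactive, then the slots along the link are alternately inactive and active, so the other end is active. Both alternating patterns can be realized.

It remains to place the squares. Let $m$ be the number of matrices and let $D=m^2$. For a gadget in layer $\ell$, the center of $M^-$ is chosen in $(4\ell D,-4\ell D)+\{0,\dots,D-1\}^2$, and the center of $M^+$ in the translate of this grid by $(2D,2D)$. Choose distinct centers one at a time so that no three are collinear. This is possible because the earlier centers and the lines through pairs of them exclude at most $m+\binom m2D<D^2$ points of a grid.

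The centers are integer points at mutual distance less than $16D$. So each has distance more than $1/(16D)$ from the line through any other two. If all squares have side length $1/(32D)$, then every pipe avoids the other squares, and adjacent matrices have the required relative positions. The construction takes polynomial time, the clusters have at most six vertices, and the edges form a matching.

($\Longrightarrow$) Given a satisfying assignment, select a true literal in each clause. Activate the link of each selected occurrence only at its variable end, and every other link only at its clause end. Each clause then has an inactive slot. In a variable gadget only slots of true literals are active, so $N^-$ is never active together with another slot. Lemmata~\ref{le:gadgets} and~\ref{le:wire} give a locally planar straight-line representation.

($\Longleftarrow$) Given a locally planar representation, set a variable to false if and only if the slot $N^-$ of its gadget is active. By Lemma~\ref{le:gadgets}, each clause has an inactive slot, and hence the slot at the other end of that link is active. If the latter is $N^-$, then the literal is negative and its variable is false. Otherwise the literal is positive, $N^-$ is inactive by Lemma~\ref{le:gadgets}, and the variable is true. So every clause is satisfied.\qed

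\section{Conclusions and Open Problems}\label{se:conclusions}

Unless $\mathbb P=\mathbb{NP}$, a hereditary restriction on the cluster sizes makes {\sc NT Planarity} tractable exactly when it bounds $\min\{n-n_1,n-k\}$. In other words, all but a bounded number of vertices must lie in one cluster, or all but a bounded number must lie in trivial clusters. In the monotone model, Theorem~\ref{th:monotone} shows that the assumption of a constant number of clusters in~\cite[Theorem~8]{ddfp} cannot be dropped, again unless $\mathbb P=\mathbb{NP}$.

Three questions remain. First, what are the analogues of Theorem~\ref{th:main} when the order or the sides are prescribed? Second, can the dependence on $\kappa$ in Theorem~\ref{th:fpt} be reduced to $2^{O(\kappa\log\kappa)}$? Third, is {\sc MNTLP with Fixed Order} fixed-parameter tractable in the number of clusters?

\end{document}
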